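\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{construction}{Construction}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\title{Gr\"unbaum, Poncelet and the Points of Contact\\
{\Large -- A Short Proof that Trivial Celestial Configurations Move --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman, G\'evay, Richter-Gebert and Tabachnikov proved that the construction of a
trivial celestial $(n_4)$ configuration still closes up when its initial regular
polygon is replaced by a Poncelet polygon. As a consequence, all these configurations
are movable. Their proof rests on the Poncelet grid theorem, its dual, and an incidence
lemma verified by computer algebra.

We give a short proof with $3\times3$ matrices. The vertices of a Poncelet $m$-gon have
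homogeneous coordinates $p_i$ such that, for each $1\le a<m/2$, the diagonals
$p_ip_{i+a}$ touch a conic at the points $p_i+p_{i+a}$. The maps that send a polygon to
these rings of contact points commute, and the closing theorem follows by cancellation.
The proof needs neither Poncelet's Porism nor the grid theorem. It assumes nothing
about the parity of $m$ or the relative position of the conics.
\end{abstract}

\section{Introduction}

\rightline{\small\it Aut semper aut nunquam.}
\vskip1mm
\rightline{\small\it Motto on Poncelet's seal, as reported in \cite{Lie}}
\vskip4mm

Draw all sides and diagonals of a regular heptagon and mark their midpoints. These
$21$ points lie in fours on $21$ lines. One would expect rotational symmetry to be the
reason, yet the incidences survive deformations that destroy the symmetry. This article
explains them by showing that a Poncelet polygon has ``midpoints'' too, once its
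vertices are given the right homogeneous coordinates.

\subsection{Celestial $(n_4)$ configurations}

An $(n_4)$ configuration has $n$ points and $n$ lines, each incident to exactly four
objects of the other kind. The heptagon example is the $(21_4)$ configuration of
Gr\"unbaum and Rigby \cite{GR}. It belongs to the family of \emph{celestial}
configurations \cite[\S3.5--3.8]{Gr}, which are encoded by symbols
\[
m\#(a_1,b_1;a_2,b_2;\ldots;a_k,b_k).
\]
One joins the vertices of a regular $m$-gon that are $a_1$ steps apart, intersects the
resulting lines that are $b_1$ steps apart, and repeats this with $a_2,b_2$ and so on.
The last ring of points has to agree with the first. The symbol is \emph{trivial} if
$b_1,\ldots,b_k$ is a rearrangement of $a_1,\ldots,a_k$. The Gr\"unbaum--Rigby
configuration has the trivial symbol $7\#(3,1;2,3;1,2)$.

\subsection{Poncelet polygons and movability}

A \emph{Poncelet polygon} has its vertices on one conic and its sides tangent to
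another. The main theorem of Berman, G\'evay, Richter-Gebert and Tabachnikov
\cite{BGRT} says that, for a trivial symbol, the construction closes up starting from
any Poncelet $m$-gon. Hence every trivial celestial configuration has two degrees of
freedom beyond projective transformations.

Their proof takes the Poncelet grid theorem \cite{Sch,LT} and its dual as input. Its
core is a lemma on four concurrent tangents. This is proved for conics with four
distinct common points, by simultaneous diagonalisation, computer algebra and a
separate study of special positions. They also describe three other routes. Two of
them, through incircle nets \cite{AB} and through billiards, concern confocal
ellipses. The third is short, but it requires odd $m$ and the projective equivalence of
the rings of a Poncelet grid \cite{Sch,LT}. For ellipses, the grid can also be
parametrised by Jacobi's elliptic functions \cite{St}.

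Here both the grid theorems and the lemma on four tangents are replaced by one formula,
\[
B_a\,(p_i+p_{i+a})=p_i\times p_{i+a},
\]
in which $B_a$ is a symmetric matrix independent of $i$. We prove it directly from the
definition of a Poncelet polygon.

Several ingredients are inherited, although none is used as a black box. The operators
$\vee_a$ and $\wedge_a$, and the idea of exchanging two indices across an operator of
index $0$, come from \cite{BGRT}. Our equation~\eqref{eq:swap} is the dual of their
Lemma~3.2. That the diagonals of a fixed span touch a conic is due to Poncelet
\cite{Pon}. Our pencil argument for this is a matrix form of a classical lemma on
inscribed quadrangles, sometimes named after Hart \cite{Pam}. That lemma underlies
Lebesgue's proof of the Porism \cite{Leb} and is dual to the Chasles--Graves theorem
\cite{AB,Iz}. What we add is the use of a single scaling of the vertices for all
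diagonals. It names every point of contact, so we never have to choose between two
conics of a pencil, and no special positions arise.

\subsection{Overview of the paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:closing} we state a
commutation theorem and deduce the closing theorem from it. The commutation theorem is
proved in Section~\ref{sec:proof}, and Section~\ref{sec:move} supplies the two degrees
of freedom. We end with related results and two examples.

\section{Preliminaries on Conics}\label{sec:prelim}

\subsection{Real and complex coordinates}

We work in the real or the complex projective plane. In fact,
Theorems~\ref{thm:commute} and~\ref{thm:close} and their proofs are valid over any
field of characteristic different from $2$. Points and lines are represented by nonzero
vectors. We write $x\cdot y=x^Ty$ and
\[
[x,y,z]=(x\times y)\cdot z=\det(x,y,z).
\]
The line through two distinct points $x,y$ is $x\times y$.

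A \emph{conic} is always nondegenerate, and is given by an invertible symmetric matrix
$A$. Its points satisfy $x\cdot Ax=0$, and its tangent at $x$ is $Ax$. Recall that no
three points of a conic are collinear, that a tangent meets the conic only in its point
of contact, and that five points with no three collinear lie on a unique conic.

\subsection{Chords and pencils}

We need two more elementary facts.

\begin{itemize}
\item[(F1)] \emph{If $x,y$ are distinct points of a conic $A$, then $A(x+y)$ and
$x\times y$ are linearly independent.} Indeed, $x\times y\neq0$ and
$x\cdot(x\times y)=0$, whereas $x\cdot A(x+y)=x\cdot Ay\ne0$ because $x$ is not on the
tangent at $y$.
\item[(F2)] \emph{The symmetric matrices whose quadratic forms vanish at four given
points, no three collinear, form a two-dimensional vector space.} To see this, take the
points to be $e_1,e_2,e_3$ and $e_1+e_2+e_3$.
\end{itemize}

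\subsection{Rings of points and lines}\label{sec:rings}

Fix $m\ge5$. A \emph{ring} is a sequence of points, or of lines, indexed by
$\mathbb Z$, in which two terms coincide exactly when their indices agree modulo $m$.
Let $P=(p_i)$ be a ring of points on a conic and $L=(l_i)$ a ring of lines tangent to a
conic. For $1\le a<m/2$ put
\[
\vee_aP=(p_i\times p_{i+a})_i,\qquad \wedge_aL=(l_i\times l_{i-a})_i .
\]
Let $\vee_0P$ consist of the tangents at the points $p_i$, and $\wedge_0L$ of the
contact points of the lines $l_i$. All these sequences are rings. For $a\geq 1$ this
holds because the $m$ pairs $\{i,i+a\}$ are distinct modulo $m$. For $0\le a<m/2$ the
definitions give
\begin{equation}\label{eq:inverse}
\wedge_a{\vee_a}P=P,\qquad \vee_a{\wedge_a}L=L .
\end{equation}

Let $\PP$ be the set of \emph{Poncelet $m$-gons}: rings $P$ on a conic for which
$\vee_1P$ is tangent to a conic. No convexity is assumed. Let $\LL$ be the dual set,
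consisting of the rings $L$ tangent to a conic for which $\wedge_1L$ lies on a conic.
Projective duality, combined with the reversal $i\mapsto-i$, exchanges $\PP$ with $\LL$
and $\vee_a$ with $\wedge_a$.

By \eqref{eq:inverse}, the operator $\vee_1$ maps $\PP$ to $\LL$. The operators
$\vee_0$ and $\wedge_0$ apply to a ring the polarity in its own conic. A polarity
exchanges joins with intersections, and points of a conic with tangents of a conic.
Hence $\vee_0\colon\PP\to\LL$ and $\wedge_0\colon\LL\to\PP$ are mutually inverse
bijections.

\section{From Points of Contact to $(n_4)$ Configurations}

\subsection{Closing up}\label{sec:closing}

\begin{construction}
Given a symbol $m\#(a_1,b_1;\ldots;a_k,b_k)$ with $1\le a_j,b_j<m/2$ and a ring of
points $P_0$, set
\[
L_j=\vee_{a_j}P_{j-1},\qquad P_j=\wedge_{b_j}L_j\qquad(j=1,\ldots,k).
\]
\end{construction}

The closing theorem follows from the next statement, which we prove in
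Section~\ref{sec:proof}.

\begin{theorem}\label{thm:commute}
For $1\le a<m/2$, the operator $\vee_a$ is a bijection from $\PP$ to $\LL$ with inverse
$\wedge_a$. The permutations $G_a=\wedge_0{\vee_a}$ of $\PP$ commute with one another.
\end{theorem}

\begin{theorem}\label{thm:close}
The operators $\wedge_b{\vee_a}$ with $1\le a,b<m/2$ are commuting permutations of
$\PP$. In particular, the Construction can be carried out from every Poncelet $m$-gon
$P_0$. If the symbol is trivial, then $P_k=P_0$, label by label.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:commute},
\[
\wedge_b{\vee_a}=(\wedge_b{\vee_0})(\wedge_0{\vee_a})=G_b^{-1}G_a
\]
belongs to the abelian group generated by the $G_a$. Therefore
\[
P_k=(G_{b_1}\cdots G_{b_k})^{-1}(G_{a_1}\cdots G_{a_k})\,P_0 .
\]
For a trivial symbol the two products have the same factors.
\end{proof}

Theorem~\ref{thm:close} contains Theorems A, B and C of \cite{BGRT}. Its first
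assertion is Theorem~B, its last is Theorem~C, and Theorem~A is the case of the symbol
$m\#(a,b;c,a;b,c)$.

\subsection{Proof of Theorem~\ref{thm:commute}}\label{sec:proof}

\subsubsection{A lemma on four vectors}

\begin{lemma}\label{lem:four}
Let $S$ be a symmetric matrix and let $x,y,z,w$ be vectors with
\[
S(x+y)=x\times y,\qquad S(z+w)=z\times w .
\]
Then $[x,z,y+w]=[y,w,x+z]$, and there is a vector $f\ne0$ with
\[
f\cdot(x+y)=f\cdot(z+w)=f\cdot(x+z)=f\cdot(y+w)=0 .
\]
\end{lemma}

\begin{proof}
Each of the three expressions
\begin{gather*}
[x,y,z+w]-[z,w,x+y],\\
[y,w,x+z]-[x,z,y+w],\\
[x+y,\,z+w,\,x+z]
\end{gather*}
expands to $[x,y,z]+[x,y,w]-[x,z,w]-[y,z,w]$. The first vanishes because $S$ is
symmetric. The vanishing of the second is the first claim. The vanishing of the third
gives an $f\neq0$ that annihilates $x+y$, $z+w$ and $x+z$. It then also annihilates
$y+w=(x+y)+(z+w)-(x+z)$.
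\end{proof}

\subsubsection{One scaling for all diagonals}

\begin{lemma}\label{lem:core}
The vertices of a Poncelet $m$-gon can be represented by vectors $p_i$,
$i\in\mathbb Z$, with the following property. For each $1\le a<m/2$ there is an
invertible symmetric matrix $B_a$ such that
\begin{equation}\label{eq:core}
B_a\,(p_i+p_{i+a})=p_i\times p_{i+a}\qquad\text{for all } i .
\end{equation}
\end{lemma}

The vectors $p_i$ and $p_{i+m}$ represent the same point, but we do not require them to
be equal.

\begin{proof}
Let the vertices lie on the conic $A$, and let the sides touch the conic $B$.

\emph{Step 1: the sides.} Two different tangents of $B$ pass through each vertex, so no
vertex lies on $B$. Starting from $p_0$ and proceeding in both directions, we can
therefore scale the vectors so that $p_i+p_{i+1}$ is the contact point of the $i$-th
side. This means that
\[
B(p_i+p_{i+1})=\kappa_i\;p_i\times p_{i+1},\qquad\kappa_i\ne0 .
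\]
Evaluating $(p_{i-1}+p_i)\cdot B(p_i+p_{i+1})$ in the two ways allowed by the symmetry
of $B$ gives
\[
\kappa_i\,[p_{i-1},p_i,p_{i+1}]=\kappa_{i-1}\,[p_{i-1},p_i,p_{i+1}] .
\]
The bracket is nonzero, so all $\kappa_i$ are equal. We rescale $B$ to make them $1$.
Then \eqref{eq:core} holds for $a=1$ with $B_1=B$. Taking the product of this equation
with $p_i-p_{i+1}$ shows that $c=p_i\cdot Bp_i$ is independent of $i$.

\emph{Step 2: the diagonals.} Let $2\le a<m/2$, and write $t_j=p_j+p_{j+a}$ and
$l_j=p_j\times p_{j+a}$. Fix $i$ and apply Lemma~\ref{lem:four} to $S=B$ and the four
distinct points
\[
(x,y,z,w)=(p_i,\;p_{i+1},\;p_{i+a},\;p_{i+a+1}).
\]
We obtain $l_i\cdot t_{i+1}=l_{i+1}\cdot t_i$, and a line $f$ through $t_i$, $t_{i+1}$
and $p_i+p_{i+1}$ with
\[
f\cdot x=-f\cdot y=-f\cdot z=f\cdot w .
\]
The four points are not collinear, so we can scale $f$ to make this common value $1$.

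Now the quadratic forms of the three symmetric matrices
\[
A,\qquad D=l_i\,l_{i+1}^T+l_{i+1}\,l_i^T,\qquad B-c\,ff^T
\]
vanish at $x,y,z,w$. The first two matrices are independent, since $A$ is invertible
and $D$ has rank two. By (F2), there are scalars $\lambda,\mu$ with
\[
B-c\,ff^T=\lambda A+\mu D .
\]
Apply both sides to $t_i$ and to $t_{i+1}$. With
$\kappa=\mu\,(l_{i+1}\cdot t_i)=\mu\,(l_i\cdot t_{i+1})$, we get
\begin{equation}\label{eq:pencil}
Bt_j=\lambda\,At_j+\kappa\,l_j
\end{equation}
for $j=i$ and $j=i+1$. By (F1), equation \eqref{eq:pencil} for a single $j$ already
determines $\lambda$ and $\kappa$. So consecutive values of $i$ yield the same pair
$(\lambda,\kappa)$, and \eqref{eq:pencil} holds with one pair for all $j$.

\emph{Step 3: nondegeneracy.} The lines $l_j$ have no common point, because $l_0$ and
$l_a$ meet only in $p_a$, which is not on $l_1$. Since $t_j$ lies on $l_j$, there is
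therefore an $i$ for which $t_i$ and $t_{i+1}$ are distinct points. By Step~2, the
vector $p_i+p_{i+1}$ is a linear combination of these two. If $\kappa$ were $0$, then
\eqref{eq:pencil} would give
\[
p_i\times p_{i+1}=B(p_i+p_{i+1})=\lambda A(p_i+p_{i+1}),
\]
contradicting (F1). Hence $\kappa\neq 0$, and $B_a=(B-\lambda A)/\kappa$ satisfies
\eqref{eq:core}. This matrix is invertible, since its image contains all the $l_j$, and
lines without a common point span the whole space.
\end{proof}

\subsubsection{Exchanging indices}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Let $P\in\PP$ and $1\le a,b<m/2$, and choose vectors as in Lemma~\ref{lem:core}. By
\eqref{eq:core}, the point $p_i+p_{i+a}$ lies on the conic $B_a$, and the tangent there
is $p_i\times p_{i+a}$. Thus
\begin{equation}\label{eq:tangent}
\vee_aP\ \text{ is tangent to a conic for every } P\in\PP,
\end{equation}
and the ring $G_aP=\wedge_0{\vee_a}P=(p_i+p_{i+a})_i$ lies on that conic.

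Apply Lemma~\ref{lem:four} to $S=B_a$ and
$(x,y,z,w)=(p_i,p_{i+a},p_{i+b},p_{i+a+b})$. It shows that points $i$ and $i+b$ of
$G_aP$ lie on one line with points $i$ and $i+a$ of $G_bP$. In other words,
\begin{equation}\label{eq:swap}
\vee_b\,G_aP=\vee_a\,G_bP .
\end{equation}

First take $b=1$. We know from Section~\ref{sec:rings} that $G_1P\in\PP$. By
\eqref{eq:tangent}, applied to $G_1P$, the ring $\vee_1G_aP=\vee_aG_1P$ is tangent to a
conic. Hence $G_aP\in\PP$, and so $\vee_aP=\vee_0G_aP\in\LL$. By duality, $\wedge_a$
maps $\LL$ into $\PP$. By \eqref{eq:inverse}, the maps $\vee_a$ and $\wedge_a$ are
mutually inverse, and so $G_a$ is a permutation of $\PP$.

Finally, applying $\wedge_0$ to \eqref{eq:swap} gives $G_bG_aP=G_aG_bP$.
\end{proof}

\subsection{Moving the fifth point}\label{sec:move}

To pass from closing to moving, we need a two-parameter family of Poncelet polygons
through the regular one. Such a family is classically obtained from the Porism. For
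completeness, we construct it with the implicit function theorem.

\begin{theorem}\label{thm:move}
Let $K$ be a trivial celestial $(n_4)$ configuration, built on the regular $m$-gon
$(r_i)$. There is a smooth family of real $(n_4)$ configurations $K_q$, with $q$
ranging over a neighbourhood of $r_4$ in the plane, such that $K_{r_4}=K$ and the
initial ring of $K_q$ begins with $r_0,r_1,r_2,r_3,q$. All $K_q$ have the incidence
structure of $K$, and no two are projectively equivalent as labelled configurations.
\end{theorem}

\begin{proof}
Let $r_i=(\cos\frac{2\pi i}m,\sin\frac{2\pi i}m,1)$. For $q$ near $r_4$, let $A_q$ be
the conic through $r_0,r_1,r_2,r_3,q$. Let $F_q$ be the quadratic form in line
coordinates $l=(\alpha,\beta,\gamma)$ that vanishes on the five lines $r_{-1}r_0$,
$r_0r_1$, $r_1r_2$, $r_2r_3$, $r_3q$ and has coefficient $1$ at $\gamma^2$. Both depend
smoothly on $q$. For $q=r_4$ the five lines touch the incircle, so
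\[
F_{r_4}(l)=\gamma^2-(\alpha^2+\beta^2)\cos^2\tfrac\pi m .
\]
For small $s$, let $C_{q,s}$ be the conic whose tangents are the solutions of
\begin{equation}\label{eq:family}
F_q(l)=s\,(l\cdot r_1)(l\cdot r_3).
\end{equation}
It touches $r_0r_1$, $r_1r_2$, $r_2r_3$ and $r_3q$, since each of these lines contains
$r_1$ or $r_3$.

For $(q,s)$ near $(r_4,0)$, the conics $A_q$ and $C_{q,s}$ are strictly nested ellipses
around the origin. Starting at $r_0$, draw $m$ successive counterclockwise chords of
$A_q$ tangent to $C_{q,s}$. This chain depends smoothly on $(q,s)$ and begins with
$r_0,r_1,r_2,r_3,q$. Let $2\delta_i$ be the angle at the origin subtended by its chord
$l_i$, for $0\le i<m$. The chain closes if $\sum\delta_i=\pi$, which is the case at
$(r_4,0)$.

For $q=r_4$ the conic $A_q$ is the unit circle. We may then write
$l_i=(\alpha_i,\beta_i,\cos\delta_i)$ with $\alpha_i^2+\beta_i^2=1$, and
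\eqref{eq:family} becomes
\[
\cos^2\delta_i-\cos^2\tfrac\pi m=s\,(l_i\cdot r_1)(l_i\cdot r_3).
\]
Differentiating at $s=0$ gives
\[
-\sin\tfrac{2\pi}m\;\partial_s\delta_i=(l_i\cdot r_1)(l_i\cdot r_3).
\]
As the regular polygon is convex, the right side is nonnegative for all $i$ and
positive for $i=4$. Thus $\partial_s\sum\delta_i\ne0$ at $(r_4,0)$. The implicit
function theorem gives a smooth function $s(q)$, with $s(r_4)=0$, for which the chain
is a Poncelet $m$-gon.

Let $K_q$ be the result of the Construction applied to this polygon. It is real and
depends smoothly on $q$. By Theorem~\ref{thm:close} it closes up, so it has all the
incidences of $K$. Distinctness and non-incidence are open conditions. Hence no
elements merge and no new incidences appear for $q$ near $r_4$. Finally, a projective
transformation that fixes $r_0,r_1,r_2,r_3$ is the identity, so different points $q$
give inequivalent configurations.
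\end{proof}

\subsection{Related topics}

\paragraph{Tangent lengths.}
For a polygon between two nested circles, the scaling of Lemma~\ref{lem:core} is
$p_i=(X_i,Y_i,1)/\tau_i$. Here $\tau_i$ is the length of the tangent from the vertex
$(X_i,Y_i)$ to the inner circle. The lemma then says that each diagonal is divided by
its point of contact in the ratio $\tau_i:\tau_{i+a}$. This metric case is a known
consequence of the properties of coaxal circles; see \cite[\S3]{Tr}.

\paragraph{Kasner's theorem and pentagram maps.}
The map $G_1$ sends a polygon to the contact points of its sides, and
$\wedge_1{\vee_a}=G_1^{-1}G_a$ is the pentagram map for diagonals of span $a$. That
these two maps commute is a theorem of Kasner for pentagons, which Tabachnikov
\cite{Ta} extended to Poncelet polygons by means of the grid theorem. It is a special
case of Theorem~\ref{thm:commute}.

\section{Examples}

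\subsection{Regular polygons}

For $p_i=(\cos\frac{2\pi i}m,\sin\frac{2\pi i}m,1)$, equation \eqref{eq:core} holds
with
\[
B_a=\tan\tfrac{a\pi}m\cdot\operatorname{diag}\bigl(-1,\,-1,\,\cos^2\tfrac{a\pi}m\bigr).
\]
The points $p_i+p_{i+a}$ are ordinary midpoints. The map $G_a$ rotates the polygon by
$a\pi/m$ and scales it by $\cos(a\pi/m)$. The two conics are concentric circles, which
touch each other at two complex points. So even this example is not in generic
position, and Section~\ref{sec:proof} covers it without a limiting argument.

\subsection{Back to the heptagon}

Take the symbol $7\#(3,1;2,3;1,2)$ and any Poncelet heptagon $P_0$, and put
$Q=G_1^{-1}P_0$. The three rings of points are
\[
P_0=G_1Q,\qquad P_1=G_3Q,\qquad P_2=G_2Q .
\]
Scale the vertices $q_i$ of $Q$ as in Lemma~\ref{lem:core}. The $21$ points of the
moving Gr\"unbaum--Rigby configuration are then the sums $q_i+q_{i+a}$ with $a=1,2,3$,
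one for each side and diagonal of $Q$. Its $21$ lines carry the quadruples
\[
q_i+q_{i+a},\quad q_{i+b}+q_{i+a+b},\quad q_i+q_{i+b},\quad q_{i+a}+q_{i+a+b}
\qquad(1\le a<b\le3).
\]
For a regular heptagon $Q$, these are the midpoints with which we began.

\end{document}
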